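\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Galois Groups of Fibres over Points of Low Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \ra \PP^1$ be an indecomposable covering over a number field, with $b$
branch points and of degree $\ell$ large with respect to the genus of $X$.
Kadets and Neftin proved that, over all but finitely many points of degree less
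than $b/7-2$, the fibre is irreducible unless it contains a point of the same
degree. We determine the best constant: $1/7$ can be replaced by any number
smaller than $1/2$, and by no larger one. In this range the Galois group of the
fibre contains $A_{\ell-1}$. For coverings of large degree with alternating or
symmetric monodromy we also obtain a range linear in $b$ with no restriction
on the genus of either curve.
\end{abstract}

\maketitle

\section{Introduction}
Hilbert's irreducibility theorem says that most fibres of a covering of $\PP^1$
over a number field are irreducible. It is an old problem to decide when
{\it most} can be replaced by {\it all but finitely many}, once the fibres
containing a rational point have been set aside; see for example~\cite{muller}
and the references in~\cite{kn}. For fibres over rational points, Faltings'
theorem reduces the problem to computing the genus of certain auxiliary curves.

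Kadets and Neftin~\cite{kn} have recently posed this {\it finiteness problem}
for fibres over points of higher degree, where the genus no longer suffices.
Let $k$ be a finitely generated field of characteristic zero, and let
$\phi: X \ra C$ be a covering of curves over $k$, of degree $\ell$, with $b$
branch points. If $P$ is a closed point of $C$ outside the branch locus, the
Galois group of $\phi^{-1}(P)$ over $k(P)$ is a subgroup $G_P$ of $S_\ell$. We
call $P$ {\it exceptional} if $G_P$ contains no conjugate of $A_{\ell-1}$. Over
a point that is not exceptional, the fibre is either irreducible or the union of
a $k(P)$-rational point and a point of degree $\ell-1$ over $k(P)$.

Suppose the monodromy group of $\phi$ is $A_\ell$ or $S_\ell$, and let $g$ be
the genus of $X$. For $C=\PP^1$ and $\ell \geq \max\{2g,6\}$, it is shown
in~\cite[Theorem 1.2]{kn} that, over all but finitely many points of degree less
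than $\min\{b/6-3,(\ell-2)/3\}$, the fibre is irreducible or contains a point of
the same degree. This gives the range $b/7-2$ for indecomposable functions of
large degree on a fixed curve. Under slightly stronger hypotheses, there are
finitely many exceptional points of degree at most
$\min\{b/16,(\ell-4)/3\}$~\cite[Theorem 1.3]{kn}. With no bound on the genus,
\cite[Theorem 1.7]{kn} gives irreducibility of almost all fibres in degrees less
than $b/2\ell$.

In this paper we find the optimal constant for coverings of large degree. We
call a branch point {\it light} if its local monodromy moves at most $\ell/4$
sheets. We write $b^*$ for the number of light branch points, and $b_1$ for the
number of simple ones. Our main result is

\begin{thm} \label{main}
For every $\varepsilon>0$ there is an integer $\ell_0$ with the following
property. Suppose $\phi: X \ra C$ has degree $\ell \geq \ell_0$ and monodromy
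group $A_\ell$ or $S_\ell$. Then only finitely many exceptional points $P$ satisfy
$$
\deg P \;\leq\; \max \left\{ \Bigl(\frac12-\varepsilon\Bigr) b^*,\;
\Bigl(\frac12-\frac2\ell\Bigr) b_1 \right\}.
$$
\end{thm}

The integer $\ell_0$ does not depend on $k$, $X$ or $C$. The constant $1/2$ is
best possible. For every $\ell \geq 5$ there are simply branched coverings of
$\PP^1$, of genus zero as well as of arbitrarily large genus, that have
infinitely many exceptional points of degree at most $b/2$
(Example~\ref{ex-simple}). The same is true of the general polynomial
(Example~\ref{ex-poly}).

A function of large degree on a fixed curve has at most $16$ branch points that
are not light, and we obtain:

\begin{corollary} \label{fixed}
Fix $g$ and $\varepsilon \in (0,1/2)$. Let $\phi: X \ra \PP^1$ be a
geometrically indecomposable covering of genus $g$ and of sufficiently large
degree. Then only finitely many exceptional points have degree at most
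$(1/2-\varepsilon)(b-16)$.
\end{corollary}

When the genus is unrestricted, one cannot replace $b^*$ by $b$ in
Theorem~\ref{main} (Example~\ref{ex-heavy}). The range nevertheless remains
linear in $b$:

\begin{thm} \label{linear}
There are absolute constants $c>0$ and $\ell_0$ such that every covering
$X \ra C$ of degree $\ell \geq \ell_0$ with monodromy group $A_\ell$ or $S_\ell$
has only finitely many exceptional points of degree at most $cb$.
\end{thm}

We do not know the best value of $c$. Also, unlike the theorems of~\cite{kn},
ours say nothing about coverings of small degree.

As in~\cite{kn}, one has to study points of low degree on the resolvent curves of
$\phi$. The critical one is the curve $Z$ of unordered pairs of points in a
fibre. There are two obstacles to reaching the constant $1/2$, and each costs a
factor of two. First, the Castelnuovo--Severi inequality only excludes pencils of
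degree less than about $b/4$ on $Z$. In Section~\ref{three} we replace it by a
count of the zeros of a large determinant, modelled on Cauchy's determinant
$\det (1/(x_i+y_j))$.

Second, by a theorem of Faltings, points of degree $d$ may come not from a pencil
but from an abelian variety in the locus $W_d(Z) \subset \Pic^d Z$ of effective
classes. This only produces a pencil of degree $2d$~\cite{ah,frey}, and in
general such abelian varieties are hard to describe~\cite{df,kv}. For the curve
of pairs there is a natural homomorphism $\nu: \Pic^0 X \ra \Pic^0 Z$, and in
Section~\ref{four} we show that it accounts for all of them:

\begin{thm} \label{abelian}
There is an absolute constant $\ell_0$ with the following property. Let
$X \ra C$ be a covering of complex curves of degree $\ell \geq \ell_0$ with
monodromy group $A_\ell$ or $S_\ell$, and let $1 \leq d \leq b^*/2$. If a
translate of an abelian subvariety $A \subseteq \Pic^0 Z$ lies in $W_d(Z)$, then
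$A \subseteq \nu (\Pic^0 X)$.
\end{thm}

Section~\ref{five} treats the remaining resolvents, Section~\ref{six} contains
the proofs of the arithmetic statements, and Section~\ref{seven} the examples.

Curves are smooth, projective and geometrically irreducible unless we say
otherwise. Branch points and monodromy groups are always geometric. In
Sections~\ref{prel}--\ref{five} the ground field is $\CC$, and $\ell$ is assumed
to be larger than a suitable absolute constant.

\section{Preliminaries} \label{prel}
Let $\X \ra C$ be the Galois closure of $\phi$, with group $G=A_\ell$ or
$S_\ell$ acting on the letters $1, \ldots, \ell$. We use throughout that $G$ is
$(\ell-2)$-transitive. For a branch point $p$, let $\sigma_p \in G$ be a local
monodromy at $p$. Let $s_p$ be the number of letters it moves, and let
$\ind \sigma_p$ be the sum of $\lambda-1$ over the lengths $\lambda$ of its
cycles. Note that $\ind \sigma_p \geq s_p/2$.

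A transitive $G$-set $\Omega$ determines a {\it resolvent}
$\psi: Z_\Omega \ra C$ of degree~$|\Omega|$. It comes with maps
$z_\omega: \X \ra Z_\Omega$ of degree $|G|/|\Omega|$, one for each
$\omega \in \Omega$, such that $z_{\tau \omega} = z_\omega \circ \tau^{-1}$. At
an unramified point of $\X$, the $z_\omega$ list the distinct points of a fibre
of $\psi$. We call a nonzero reduced divisor $D$ on $Z_\Omega$ {\it transverse}
if $\psi$ is injective on $D$ and $\psi(D)$ contains no branch point of $\phi$.

For the set of letters the resolvent is $X$, and we denote the maps by $x_i$. For
the set of unordered pairs we denote the resolvent by $Z$ and the maps by
$z_{ij}=z_{ji}$. These have degree
$$ \delta = |G| \Big/ \binom{\ell}{2}. $$
Given a divisor $E$ on $X$, pull it back to the curve of ordered pairs by the
first projection and push it forward to $Z$. The resulting divisor $\nu(E)$
satisfies
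\begin{equation} \label{nu}
z_{ij}^* \, \nu(E) = x_i^* E + x_j^* E .
\end{equation}
This defines the homomorphism $\nu$ of Theorem~\ref{abelian}.

Write $(a)_m = a(a-1) \cdots (a-m+1)$, and for $m \leq \ell-4$ put
$$
\beta_m = \sum_p \ind \sigma_p \, \frac{(\ell-s_p)_m}{(\ell-2)_m} .
$$

\begin{lemma} \label{beta}
We have $\beta_m \geq b_1$. If $\ell$ is large with respect to $m$, then
$\beta_m \geq b^*$.
\end{lemma}
\begin{proof}
A simple branch point contributes $1$. Let $p$ be light and not simple, so that
$\ind \sigma_p \geq 2$. The fraction above is at least $(1-(s_p+m)/\ell)^m$. If
$s_p+m \leq \ell/2m$, this is at least $1/2$. Otherwise, for $\ell$ large, it is
at least $2^{-m}$, while $\ind \sigma_p \geq s_p/2 \geq 2^m$. In both cases $p$
contributes at least $1$.
\end{proof}

The number $\beta_m$ counts the zeros that ramification forces on a determinant.

\begin{lemma} \label{zeros}
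Let $R$ and $S$ be disjoint sets of letters, with $|R|=\rho$ and
$|S|=m \leq \ell-4$. Let $h_1, \ldots, h_\rho$ be rational sections of a line
bundle on $Z^S$, regular at the points all of whose coordinates lie over branch
points. Suppose the determinant
$$
\Delta = \det \Bigl( h_\alpha \bigl( (z_{ij})_{j \in S} \bigr)
\Bigr)_{i \in R,\; 1 \leq \alpha \leq \rho}
$$
is not identically zero on $\X$. Then $\Delta$ has at least
$\binom{\rho}{2} \beta_m \delta/2$ zeros, counted with multiplicity, at points
whose stabilizer fixes every letter of $S$ and moves some letter of $R$.
\end{lemma}
\begin{proof}
Let $q \in \X$ be a point whose stabilizer $\langle \sigma \rangle$ has order $n$
and fixes every letter of $S$. Choose a coordinate $t$ at $q$ in which $\sigma$
is a rotation. Consider the letters of $R$ in a given cycle of $\sigma$, of
length $\lambda$, and let $r$ be their number. They give the same point of $Z^S$
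at $q$, and we trivialize the line bundle there.

Each of the corresponding rows is invariant under $\sigma^\lambda$, and they are
carried into one another by powers of $\sigma$. Hence they have the form
$\Phi(\zeta t^{n/\lambda})$ for a single vector $\Phi$ of power series and
various roots of unity $\zeta$. Their exterior product therefore vanishes to
order at least $(0+1+\cdots+(r-1))\, n/\lambda$. So each pair of letters of $R$
lying in a common cycle of length $\lambda$ contributes $n/\lambda$ to the order
of $\Delta$ at $q$.

Now fix a pair in $R$, and sum over the $|G|/n$ points $q$ above a branch point
$p$. Since $G$ is $(m+2)$-transitive, the total contribution of the pair is
$$
\frac{|G|}{n} \sum_{\text{cycles}} \frac{n}{\lambda} \cdot
\frac{\lambda(\lambda-1)\,(\ell-s_p)_m}{(\ell)_{m+2}}
= \frac{\delta}{2} \, \ind \sigma_p \, \frac{(\ell-s_p)_m}{(\ell-2)_m}.
$$
Summing over $p$ and over the pairs gives the lemma.
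\end{proof}

Finally we need a bound on fixed points, which we deduce from a theorem of
Liebeck and Shalev~\cite[Theorem 1.1]{ls}: if $\mathcal{K}$ is a nontrivial
conjugacy class of a finite nonabelian simple group $\Gamma$, then every element
of $\Gamma$ is a product of $O(\log |\Gamma| / \log |\mathcal{K}|)$ elements of
$\mathcal{K}$.

\begin{lemma} \label{moved}
There is an absolute constant $c_0>0$ with the following property. If $\Omega$
is a transitive $G$-set with $|\Omega|>2$ and $\sigma \in G$ moves $s$ letters,
then the proportion $\mu(\sigma)$ of points of $\Omega$ moved by $\sigma$ is at
least $c_0 s/\ell$.
\end{lemma}
\begin{proof}
The function $\mu$ is subadditive, and invariant under conjugation and
inversion. As $A_\ell$ has no fixed point on $\Omega$, Burnside's formula gives
an element of $A_\ell$ with $\mu \geq 1/2$. For $h \in A_\ell$ we have
$\mu([\sigma,h]) \leq 2\mu(\sigma)$. It is therefore enough, for $s>0$, to find
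$h$ such that the class of $[\sigma,h]$ in $A_\ell$ has at least $\ell^{s/18}$
elements.

If $s \leq 18$, any $h$ not commuting with $\sigma$ will do. Otherwise choose a
set $U$ of at least $s/3$ letters with $U \cap \sigma U = \emptyset$. Let $h$ be
an even involution supported in $U$ and fixing at most three letters of $U$. Then
$[\sigma,h]$ is a product of $r \geq s/6$ disjoint transpositions, and its class
has $(\ell)_{2r}/(2^r r!) \geq (\ell/8)^r$ elements.
\end{proof}

\section{Transverse divisors on the curve of pairs} \label{three}
In this section we bound from below the degree of a transverse divisor on $Z$
that moves in a pencil, or more generally along $\nu(\Pic^0 X)$.

\begin{prop} \label{cauchy}
Let $D$ be a transverse divisor of degree $d$ on $Z$. Suppose there is an
effective divisor $D'$, disjoint from $D$, such that the class of $D'-D$ lies in
$\nu(\Pic^0 X)$. Then for $1 \leq m \leq \ell/4+1$ we have
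$$ d \geq \frac{m-1}{2m} \, \beta_m .$$
\end{prop}
\begin{proof}
Choose a divisor $E$ of degree zero on $X$ and a function $\gamma$ on $Z$ with
$$ \dv \gamma = D'-D-\nu(E). $$
Moving $E$ in its class, we may assume it avoids the fibres over $\psi(D)$ and
over the branch points. Then $\gamma$ is regular over the branch points. In a
fibre that meets $D$, it has a pole at the point of $D$ and nowhere else.

For disjoint sets of letters $R$, $S$ of the same size $r$, let
$$ \Delta_{R,S} = \det \bigl( \gamma \circ z_{ij} \bigr)_{i \in R,\, j \in S}. $$
By~\eqref{nu}, every term in the expansion of this determinant is a section of
$\coo(\Pi)$, where
$$
\Pi = \sum_{i \in R,\, j \in S} z_{ij}^* D + \sum_{i \in R \cup S} x_i^* E,
\qquad \deg \Pi = r^2 d\, \delta .
$$

We claim that $\Delta_{R,S} \neq 0$ when $r \leq \ell/4+1$. This is clear for
$r=0$. Suppose $r \leq \ell/4$ and $\Delta_{R,S} \neq 0$, but some determinant of
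size $r+1$ vanishes identically. By transitivity of $G$ they all do. Take two
letters $i$, $j$ outside $R \cup S$ and a point $q \in z_{ij}^{-1}(D)$. In the
matrix of $\Delta_{R \cup \{i\},\, S \cup \{j\}}$, the entry
$\gamma \circ z_{ij}$ has a pole at $q$, and all the others are regular at $q$.
Hence its cofactor $\Delta_{R,S}$ vanishes at $q$.

Because $D$ is transverse, the sets $z_{ij}^{-1}(D)$ so obtained are disjoint
from one another and from $\Pi$, and each has $d \delta$ points. It follows that
$\binom{\ell-2r}{2} \leq r^2$, which is false for $r \leq \ell/4$. This proves
the claim.

Now take $r=m$, and apply Lemma~\ref{zeros} to the functions on $Z^S$ given by
$\gamma$ in each coordinate. Apply it again with $R$ and $S$ interchanged. The
two sets of zeros are disjoint, and they lie outside $\Pi$. Therefore
$m^2 d\, \delta \geq \binom{m}{2} \beta_m \delta$.
\end{proof}

\section{Abelian varieties of divisors on the curve of pairs} \label{four}
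This section is devoted to Theorem~\ref{abelian}. Let $F$ be an algebraic
closure of $\CC(\X)$, and regard each $z_{ij}$ as a point of $Z(F)$. Put
$$ S=\{1, \ldots, 22\}, \qquad J = \{23, \ldots, \ell\}. $$

Here is an outline of the argument. We first attach to the letters $j \in J$
points $\xi_j$ on a curve $T$ over $F$ of genus at most $21$, so that for every
$i \in S$ the values at the $z_{ij}$ of any function of low degree on $Z$ are
interpolated on $T$. We then show that the natural map $u$ from $Z$ to the dual
of $A$ is interpolated as well. This gives $22$ maps from $T$ to an abelian
variety, which must be linearly dependent. By multiple transitivity, a single
relation forces $u(z_{ij})$ to be additive in $i$ and $j$.

The first step follows Castelnuovo's principle that points in uniform position
with a small Hilbert function lie on a curve of small degree.

\begin{lemma} \label{curve}
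Suppose $b^*>0$. There are a curve $T$ over $F$ of genus at most $21$ and
distinct points $\xi_j \in T(F)$, $j \in J$, with the following property. For
every $i \in S$ and every rational function $h$ on $Z$ of degree at most $b^*$,
there is a rational function on $T$ of degree at most $4$ whose value at $\xi_j$
is $h(z_{ij})$ for all $j \in J$.
\end{lemma}
\begin{proof}
Let $K \subset L \subset \CC(\X)$ be the fixed fields of the pointwise
stabilizers of $S$ and of $S \cup \{23\}$. The extension $L/K$ has degree
$\ell-22$ and no intermediate fields. Its embeddings in $F$ are indexed by $J$,
and the $j$-th one sends $h(z_{i,23})$ to $h(z_{ij})$. Let
$\mathcal{Y} \subset L$ be the set of elements $h(z_{i,23})$ with $i \in S$ and
$\deg h \leq b^*$. We claim that for $y_1, \ldots, y_r \in \mathcal{Y}$,
\begin{equation} \label{growth}
\dim_K \bigl\langle\, y_1^{a_1} \cdots y_r^{a_r} :\; 0 \leq a_n \leq e_n \,
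\bigr\rangle \;\leq\; 1+4(e_1+\cdots+e_r).
\end{equation}

Indeed, these monomials come from sections of a line bundle
$\boxtimes_{i \in S} \coo(E_i)$ on $Z^S$ with $\sum \deg E_i \leq b^* \sum e_n$.
If $\rho$ of them are independent over $K$, some $\rho \times \rho$ minor of the
matrix of their conjugates is nonzero. This minor is a section of a line bundle
on $\X$ of degree at most $\rho\, \delta\, b^* \sum e_n$. By Lemmas~\ref{beta}
and~\ref{zeros} it has at least $\binom{\rho}{2} b^* \delta/2$ zeros, and
\eqref{growth} follows.

If $\mathcal{Y} \subseteq K$, we can take $T=\PP^1$ and constant functions. So
fix $y_1 \in \mathcal{Y}$ generating $L$. For $r \leq 4$ and
$y_2, \ldots, y_r \in \mathcal{Y}$, regard $y=(y_1, \ldots, y_r)$ as a closed
point of degree $\ell-22$ of $\mathbb{A}^r_K$. Since $8^2 > 1+4 \cdot 14$, each
pair $(y_1,y_n)$ satisfies a nonzero equation of degree at most $7$ in each
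variable. As $y_1$ has large degree over $K$, this equation involves the second
variable, and its leading coefficient in that variable does not vanish at $y_1$.
Near $y$, the scheme cut out by these $r-1$ equations is thus finite and flat
over the first coordinate line.

Hence $y$ lies on an integral, possibly singular, affine $K$-curve $T_y$ of
degree at most $14^3$, on which the first coordinate is not constant. The degree
of $y$ is much larger than that of $T_y$. By B\'ezout's theorem, $T_y$ is the only
integral curve of degree at most $14^3$ through $y$, it is smooth at $y$, and
every polynomial of degree at most $65$ vanishing at $y$ vanishes on $T_y$. The
field of constants of $T_y$ has bounded degree and embeds in $L$, so it is $K$.
Thus $T_y$ is geometrically integral.

We show next that each coordinate function $t$ has degree at most $4$ on $T_y$.
The $K(t)$-span of the monomials of degree at most $n$ grows strictly with $n$
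until it fills $K(T_y)$. So if $[K(T_y):K(t)] \geq 5$, there are five monomials
of degree at most $4$ that are independent over $K(t)$. Multiplying them by
$1, t, \ldots, t^{61}$, we get $310$ monomials that are independent over $K$ on
$T_y$, hence also at $y$. But~\eqref{growth} allows at most $1+4(61+16)=309$.

By uniqueness, $T_{(y,y')}$ dominates $T_y$. Start with $y=(y_1)$, and append an
element $y' \in \mathcal{Y}$ whenever the map $T_{(y,y')} \ra T_y$ is not
birational. Each step at least doubles the degree of the first coordinate, so the
process stops with $r \leq 3$. Let $T$ be the smooth projective model of the
resulting curve $T_y$ over $F$, and let the $\xi_j$ be the conjugates of $y$. For
every $y' \in \mathcal{Y}$, the last coordinate of $T_{(y,y')}$ is the required
function on $T$.

Finally, $F(T)$ is generated by the first coordinate and a linear combination of
the others. These have degree at most $4$ and $8$, so the genus of $T$ is at most
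$3 \cdot 7$.
\end{proof}

Suppose now that a translate $w+A$ lies in $W_d(Z)$, with $1 \leq d \leq b^*/2$.
Over the generic point of $w+A$ the Abel map has a projective space as fibre.
Hence there is an effective divisor $\mathcal{D}$ on $Z \times A$ whose fibre
over a general $a \in A$ has class $w+a$. Fix a general point $z_0 \in Z$, and put
$$ \Theta = \mathcal{D} - Z \times \mathcal{D}_{z_0}. $$
The classes of the divisors $\Theta_z$ on $A$ define a morphism
$u: Z \ra \widehat{A}=\Pic^0 A$. The induced map
$u^*: A = \Pic^0 \widehat{A} \ra \Pic^0 Z$ is the inclusion.

\begin{lemma} \label{extend}
For every $i \in S$ there is a morphism $v_i: T \ra \widehat{A}_F$ such that
$v_i(\xi_j)=u(z_{ij})$ for all but at most $25$ letters $j \in J$.
\end{lemma}
\begin{proof}
Consider the abelian variety
$$ B = \{ (a_1,a_2,a_3,a_4) \in A^4 :\; a_1+a_2=a_3+a_4 \}, $$
with its projections $p_n: B \ra A$ and $p_{nn'}: B \ra A^2$. For a divisor $H$
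on $A$, or for a family of such divisors, write
$H^{\square} = p_1^*H+p_2^*H-p_3^*H-p_4^*H$. The line bundle
$\coo(\Theta^\square)$ is trivial on every $Z \times \{a\}$ and on
$\{z_0\} \times B$. By the seesaw theorem~\cite[\S 5]{mumford} there is a
rational function $f$ on $Z \times B$ with divisor $\Theta^\square$ and equal to
$1$ on $\{z_0\} \times B$. Comparing divisors and values at $z_0$, we find
\begin{equation} \label{cocycle}
\begin{split}
f(a_1,a_2,a_3,a_4) &= f(a_2,a_1,a_3,a_4), \\
f(a_1,a_2,a_3,a_4) &= f(a_1,a_6,a_3,a_5)\, f(a_5,a_2,a_6,a_4),
\end{split}
\end{equation}
where $a_5-a_6=a_1-a_3=a_4-a_2$.

Fix a line bundle $M$ of degree $25$ on $T$. By Riemann--Roch, every function of
degree at most $4$ on $T$ is a quotient of two sections of $M$. For general
$a \in B(\CC)$ the function $f(\,\cdot\,,a)$ on $Z$ has degree at most
$2d \leq b^*$. So by Lemma~\ref{curve} the linear system
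$$ s(\xi_j) = f(z_{ij},a)\, s'(\xi_j) \qquad (j \in J) $$
has a nonzero solution $(s,s') \in H^0(M)^2$. These points $a$ are Zariski dense
in $B_F$, hence there is also a nonzero solution over $F(B)$. We have $s' \neq 0$,
since otherwise $s$ would have too many zeros.

Thus $\hat{f}=s/s'$ is a rational function on $T \times B$, of degree at most
$25$ along $T$. For all but at most $25$ letters $j$, which we discard, it
restricts to $f(z_{ij},\,\cdot\,)$ on $\{\xi_j\} \times B$. The function
$\hat{f}$ satisfies the identities~\eqref{cocycle}. Indeed, in each of them the
difference of the two sides has degree at most $75$ along $T$, and vanishes at
$\ell-47$ or more of the points $\xi_j$.

We use the identities to find the divisor of $\hat{f}$ on $B_{F(T)}$. Fix $a_6$
in the second one. This writes $\hat{f}$ as a function of $(a_1,a_3)$ times a
function of $(a_2,a_4)$. So each prime component of the divisor is a pull back by
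$p_{13}$ or by $p_{24}$. By the first identity, it is also a pull back by
$p_{23}$ or by $p_{14}$. Now $\ker p_{13}+\ker p_{14}=\ker p_1$, and similarly in
the other three cases. Therefore each component is a pull back by a single
projection, and the divisor has the form $\sum p_n^* \Xi_n$.

Denote again by $\Xi_n$ its closure in $T \times A$. Restricting to
$\{\xi_j\} \times B$, we obtain
$$ \sum_{n=1}^4 p_n^* (\Xi_n)_{\xi_j} = (\Theta_{z_{ij}})^\square . $$
No prime divisor is a pull back by two different projections, because the maps
$p_{nn'}$ are onto. Hence $(\Xi_1)_{\xi_j} = \Theta_{z_{ij}}$. We define $v_i(t)$
to be the class of $(\Xi_1)_t$; it lies in $\widehat{A}$ since $T$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelian}]
Since $A$ is the sum of its simple subvarieties, we may assume it is simple. Then
$\mathrm{Hom}(\mathrm{Jac}\, T, \widehat{A}_F) \otimes \mathbb{Q}$ is a vector
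space of dimension at most $21$ over the division algebra
$\mathrm{End}(\widehat{A}) \otimes \mathbb{Q}$. So there are endomorphisms
$\alpha_1, \ldots, \alpha_{22}$ of $\widehat{A}$, with say $\alpha_1 \neq 0$,
such that $\sum \alpha_i v_i$ is constant.

Write $u_{ij} = u \circ z_{ij}$. By Lemma~\ref{extend}, there are two distinct
letters $j, j' \in J$ such that
$$ \sum_{i \in S} \alpha_i (u_{ij}-u_{ij'}) = 0 $$
as a map $\X \ra \widehat{A}$. Apply an element of $G$ that fixes
$2, \ldots, 22, j, j'$ and sends $1$ to a new letter $n$, and subtract. The
result is
$$ \alpha_1 (u_{1j}-u_{1j'}-u_{nj}+u_{nj'}) = 0. $$
As $\alpha_1$ is an isogeny, the map in parentheses is constant. By transitivity,
the same holds for any four distinct letters.

Let $\eta \in H^1(Z,\coo_Z)$ be tangent to $A$, and put
$\eta_{ij}=z_{ij}^* \eta$. Since $\eta$ is a pull back by $u$, we have
$\eta_{ij}+\eta_{i'j'}=\eta_{ij'}+\eta_{i'j}$ for all distinct $i,i',j,j'$.
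Consequently
$$ \eta_i = \tfrac12 \, (\eta_{ij}+\eta_{ij'}-\eta_{jj'}) $$
does not depend on $j$ and $j'$, and $\eta_{ij}=\eta_i+\eta_j$. The class
$\eta_i$ is invariant under the stabilizer of $i$, so $\eta_i = x_i^* \eta'$ for
a class $\eta' \in H^1(X,\coo_X)$ independent of $i$. By~\eqref{nu}, $\eta$ is
the image of $\eta'$ under the differential of $\nu$. Thus the Lie algebra of $A$
is contained in that of $\nu(\Pic^0 X)$, and the theorem follows.
\end{proof}

\section{The other resolvents} \label{five}
Let $H$ be a subgroup of $S_\ell$ that contains no conjugate of $A_{\ell-1}$.
Either $H$ preserves a set of $h$ letters with $2 \leq h \leq \ell/2$, or it has
an orbit of size $n \in \{\ell-1,\ell\}$. Hence $H$ is contained in a group of one
of the following types:
\begin{enumerate}
\item the stabilizer of a pair of letters;
\item the stabilizer of a set of $h$ letters, $3 \leq h \leq \ell/2$;
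\item the stabilizer of a partition of $n$ letters into $t \geq 2$ blocks of
equal size $a \geq 2$;
\item a primitive subgroup of $S_n$ not containing $A_n$.
\end{enumerate}
Accordingly we speak of $G$-sets and resolvents of types (1)--(4), meaning those
given by a $G$-orbit of cosets of such a group in $S_\ell$. In the first three
types there is only one orbit.

In this section we show that types (2)--(4) are far from critical. For a branch
point $p$, let $\tau_p$ be a uniformly random element of the stabilizer of a
uniformly random point of $\X$ over $p$. The following is a form of the
Castelnuovo--Severi inequality, applied to one pair of sheets at a time; compare
its use along towers of resolvents in~\cite{kn}.

\begin{lemma} \label{cs}
Let $\gamma$ be a function of degree $e>0$ on $Z_\Omega$ whose poles lie on a
transverse divisor. For $\omega \in \Omega$ and $\Lambda \subseteq \Omega$ we have
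$$
\sum_p \Prob \bigl( \tau_p \omega \in \Lambda \smallsetminus \{\omega\} \bigr)
\leq 2e \, \frac{|\Lambda|}{|\Omega|} .
$$
\end{lemma}
\begin{proof}
Let $\omega' \neq \omega$. Some unramified fibre of $\psi$ contains exactly one
pole of $\gamma$, so $\gamma \circ z_\omega - \gamma \circ z_{\omega'}$ is not
identically zero. It has at most $2e|G|/|\Omega|$ zeros.

Suppose the stabilizer of $q \in \X$ has order $n$, and has $\omega$ and
$\omega'$ in a common orbit of length $\lambda$. As in Lemma~\ref{zeros}, the
difference vanishes at $q$ to order at least $n/\lambda$. This is the number of
elements of the stabilizer that send $\omega$ to $\omega'$. Summing over $q$, we
find at least $|G| \sum_p \Prob(\tau_p \omega=\omega')$ zeros. It remains to sum
over $\omega' \in \Lambda \smallsetminus \{\omega\}$.
\end{proof}

If a cyclic group moves $\omega$, then at least half of its elements do. So for
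all four types Lemma~\ref{moved} gives
\begin{equation} \label{prob}
\Prob (\tau_p \omega \neq \omega) \geq \frac{c_0 s_p}{2\ell}.
\end{equation}

\begin{prop} \label{others}
There is an absolute constant $c_1>0$ such that, if $\Omega$ is of type
{\rm (2)}, {\rm (3)} or {\rm (4)} and $\gamma$ is as in Lemma~\ref{cs}, then
$e \geq c_1 \ell\, b^*$.
\end{prop}
\begin{proof}
Fix $\omega$. It is enough to find $\Lambda$ with
$|\Lambda|/|\Omega| = O(\ell^{-2})$ such that each light branch point contributes
at least a constant multiple of $1/\ell$ to the sum in Lemma~\ref{cs}.

{\it Type} (2). Let $\Lambda$ consist of the sets $\omega'$ with
$|\omega' \smallsetminus \omega| \leq \lfloor 2h/5 \rfloor$. Equivalently,
$|\omega \cap \omega'| \geq j$, where $j = \lceil 3h/5 \rceil \geq 2$. We have
$$
\frac{|\Lambda|}{|\Omega|} \leq \binom{h}{j} \Bigl( \frac{h}{\ell} \Bigr)^j
\leq \Bigl( \frac{6j}{\ell} \Bigr)^j .
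$$
For $j \leq \ell/12$ this is $O(\ell^{-2})$, by logarithmic convexity in $j$.
Otherwise $h>\ell/12$. As $|\omega \cap \omega'|$ has mean at most $h/2$,
Hoeffding's inequality for sampling without replacement~\cite{hoeffding} then
gives $|\Lambda|/|\Omega| \leq \exp(-h/50)$.

Let $p$ be light. With probability at least $1/2$ we have $\tau_p \neq 1$. By
symmetry we may fix such an element $\tau$ and let $\omega$ be random instead.
Choose a letter $x$ moved by $\tau$. With probability at least $1/\ell$ we have
$x \in \omega$ and $\tau x \notin \omega$, and then $\tau \omega \neq \omega$.
Given this event, the number of other letters of $\omega$ moved by $\tau$ has
mean at most $(h-1)/4$. Since $\lfloor 2h/5 \rfloor \geq (h-1)/3$ for $h \geq 3$,
Markov's inequality shows this number is less than $\lfloor 2h/5 \rfloor$ with
probability at least $1/4$. In that case $\tau \omega \in \Lambda$. So $p$
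contributes at least $1/8\ell$.

For the other two types, let $\Lambda$ consist of the images of $\omega$ under
the elements of $G$ that move at most $\ell/4$ letters. By~\eqref{prob} we only
need to bound $|\Lambda|/|\Omega|$.

{\it Type} (3). An element of $\Lambda$ is determined by the letters that change
block and by their new blocks. There are at most $1.76^\ell$ sets of at most
$\ell/4$ letters. Allowing for the omitted letter when $n=\ell-1$, we get
$$ |\Lambda| \leq \ell^2 \, 1.76^{\ell} \, (t-1)^{\ell/4},
\qquad |\Omega| \geq \frac{n!}{(a!)^t\, t!} . $$
If $t<100$, then $|\Omega| \geq t^n/((n+1)^t\, t!)$. If $t \geq 100$, then
$|\Omega| \geq (t!)^{a-1} \geq (t/2.72)^{n/2}$. In both cases
$|\Lambda|/|\Omega| \leq \ell^{O(1)}\, 0.92^{\ell}$.

{\it Type} (4). Here $|\Lambda| \leq \ell^{\ell/4}$. By Bochert's
theorem~\cite[Theorem 3.3B]{dm}, a primitive subgroup of $S_n$ not containing
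$A_n$ has index at least $\lfloor (n+1)/2 \rfloor !$. Hence
$|\Omega| \geq \lfloor \ell/2 \rfloor!/2$, and the ratio again decays
exponentially.
\end{proof}

\section{Fibres over algebraic points} \label{six}
We return to a covering defined over $k$. We use Faltings'
theorem~\cite{faltings} in the following form: the rational points of a closed
subvariety $W$ of an abelian variety over a finitely generated field of
characteristic zero lie in finitely many translates of abelian subvarieties,
possibly zero, that are contained in $W$. The next lemma is the standard
reduction; compare~\cite{ah,frey,kn}.

\begin{lemma} \label{reduction}
Suppose there are infinitely many exceptional points of degree at most $d_0$.
Then there are a complex resolvent $Z_\Omega$ of one of the types
{\rm (1)--(4)}, an integer $d \leq d_0$, and disjoint transverse divisors $D$,
$D'$ of degree $d$ on $Z_\Omega$ such that:
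\begin{enumerate}
\item[(a)] the classes of $D$ and $D'$ lie in a translate of an abelian
subvariety $A$, and this translate is contained in $W_d(Z_\Omega)$;
\item[(b)] there is a nonconstant function of degree at most $2d$ whose poles lie
on $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over the complement of the branch locus, the orderings of the fibres of $\phi$
form an $S_\ell$-torsor $V$ defined over $k$. There is a group $H$ of one of the
four types that contains a conjugate of $G_P$ for infinitely many of the given
points $P$. Over each of them, $V/H$ has a closed point $Q$ with $k(Q)=k(P)$.

Infinitely many of these points $Q$ lie on one irreducible component of $V/H$.
Let $k'$ be its field of constants, and embed $k'$ in $\CC$. The smooth
completion of the component is a model over $k'$ of a resolvent $Z_\Omega$. Each
$Q$ defines a reduced divisor on $Z_\Omega$ of degree $[k(P):k'] \leq d_0$, which
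is transverse because $k(Q)=k(P)$.

Infinitely many of these divisors have the same degree $d$. By Faltings' theorem
two of them, $D$ and $D'$, satisfy (a). The class of $2D-D'$ lies in the same
translate, so it contains an effective divisor $D''$. A function with divisor
$D'+D''-2D$ satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose the theorem fails, and apply Lemma~\ref{reduction} with $d_0$ equal to
the stated maximum. Since $b_1 \leq b^*$, we have $1 \leq d \leq b^*/2$. If
$Z_\Omega$ were of type (2), (3) or (4), Proposition~\ref{others} would give
$2d \geq c_1 \ell\, b^*$, which is impossible for large $\ell$. So $Z_\Omega=Z$.

By Theorem~\ref{abelian} we have $A \subseteq \nu(\Pic^0 X)$, and
Proposition~\ref{cauchy} applies to $D$. Taking $m=\lceil 1/\varepsilon \rceil$
and using Lemma~\ref{beta}, we get $d>(1/2-\varepsilon) b^*$. Taking
$m=\lfloor \ell/4 \rfloor+1$, we get $d>(1/2-2/\ell)\, b_1$. This contradicts
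$d \leq d_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
We may assume $b>16$. By Neftin and Zieve~\cite[Theorem 1.1]{nz}, as noted
in~\cite[\S 1]{kn}, an indecomposable covering of $\PP^1$ of fixed genus and
sufficiently large degree with at least seven branch points has monodromy
$A_\ell$ or $S_\ell$. By Riemann--Hurwitz, $\sum \ind \sigma_p = 2\ell+2g-2$. A
branch point that is not light has $\ind \sigma_p > \ell/8$. So $b-b^* \leq 16$
when $\ell \geq 16g$, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Suppose there are infinitely many exceptional points of degree at most $d_0$.
Theorem~\ref{main} with $\varepsilon=1/4$ gives $b^*<4d_0$. Apply Lemma~\ref{cs},
with $\Lambda=\Omega$, to the function of Lemma~\ref{reduction}(b).
By~\eqref{prob}, each branch point that is not light contributes at least
$c_0/8$, so $c_0(b-b^*)/8 \leq 4d_0$. Hence $b<(4+32/c_0)\, d_0$.
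\end{proof}

\section{Examples of coverings with infinitely many exceptional points}
\label{seven}
We finish by showing that the constant $1/2$ cannot be improved. Let
$\ell \geq 5$, and suppose $\phi: X \ra \PP^1$ has monodromy $S_\ell$. Let
$\gamma$ be a function of degree $e$ on $Z$, defined over $k$ and not pulled back
from $\PP^1$. Since $S_\ell$ is primitive on pairs, $(\gamma,\psi)$ is birational
onto its image. So for all but finitely many $a \in k$, a closed point $Q$ of
$\gamma^{-1}(a)$ has the same residue field as $P=\psi(Q)$. Then $G_P$ preserves
a pair of letters. Thus there are infinitely many exceptional points of degree at
most $e$, and the fibre over each of them splits off a part of degree two.

These fibres almost never contain a $k(P)$-rational point, so the examples below
also limit the weaker statement about irreducibility. Indeed, by Hilbert's
theorem applied to the composite $\X \ra Z \stackrel{\gamma}{\ra} \PP^1$, for
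most $a \in k$ the group $G_P$ is the full stabilizer $S_2 \times S_{\ell-2}$.

\begin{example} \label{ex-simple}
Let $X \subset \PP^1 \times \PP^1$ be a general curve over $k$, of degree $\ell$
in the coordinate $x$ and degree $n \geq 1$ in the coordinate $t$, and let
$\phi=t$. Then $X$ has genus $(\ell-1)(n-1)$. The covering is simply branched,
with $b=2n(\ell-1)$ and monodromy $S_\ell$. The function $x$ has $n$ simple
poles, in distinct unramified fibres. Hence the function $x+x'$ on $Z$ has degree
$n(\ell-1)=b/2$. So for large $\ell$, the least $d$ for which there are infinitely
many exceptional points of degree at most $d$ satisfies
$$ \Bigl( \frac12-\frac2\ell \Bigr) b < d \leq \frac{b}{2}. $$
For $n=1$, $\phi$ is a general rational function and $Z$ is a smooth plane curve
of degree $\ell-1$. The points of low degree on such curves were studied by
Debarre and Klassen~\cite{dk}.
\end{example}

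\begin{example} \label{ex-poly}
Let $\phi$ be a general polynomial of degree $\ell$, so that $b=\ell$ and
$b_1=\ell-1$. The curve $Z$ is birational to the curve
$(\phi(x)-\phi(x'))/(x-x')=0$ in the coordinates $x+x'$ and $xx'$. This equation
has degree at most $(\ell-1)/2$ in $xx'$. So the function $x+x'$ has degree at
most $(b-1)/2$.
\end{example}

\begin{example} \label{ex-heavy}
The polynomial $\phi_0 = x^{\ell-1}(x-1)$ has monodromy $S_\ell$ and three branch
points, of which only one is light when $\ell \geq 8$. Its curve of ordered pairs
is rational, with parametrization
$$ x = \frac{1-v^{\ell-1}}{1-v^{\ell}}, \qquad x'=vx. $$
So infinitely many rational points are exceptional for $\phi_0$. Let $\phi$ be
the pull back of $\phi_0$ by a general map $\PP^1 \ra \PP^1$ of degree $n$. It
still has monodromy $S_\ell$, and $b=3n$. The preimages of those rational points
are exceptional for $\phi$, and have degree at most $b/3$. Thus $b^*$ cannot be
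replaced by $b$ in Theorem~\ref{main}, and the constant in Theorem~\ref{linear}
is less than $1/3$.
\end{example}

\end{document}
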